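\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[]{On class groups and class field towers\\ of number fields of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve Nakano's lower bound for the $n$-rank of class groups, for every $n$ and every signature of degree at least three. In each degree $d$ with $3\le d\le 10$ or $d=12$ we obtain the rank $\lfloor 3d/2\rfloor-1$. We deduce that, for every odd prime $p$ and every $d\ge 4$, infinitely many number fields of degree $d$ have an infinite $p$-class field tower.
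\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A folklore conjecture asserts that, for any integers $n>1$ and $d>1$, the $n$-rank of the class group is unbounded on the set of number fields of degree $d$ (see \cite{GG,GLsurvey}). Genus theory proves this if $n$ divides $d$, but it gives no information if $n$ is a prime larger than $d$.

For arbitrary $n$, the first results were obtained for quadratic fields by Nagell \cite{nagell}, Yamamoto \cite{yamamoto} and Weinberger \cite{weinberger}. Azuhata and Ichimura \cite{AI} then considered general degrees, and Nakano \cite{nakano} refined their work to show that infinitely many fields $K$ of each signature $(r_1,r_2)$ of degree at least two satisfy
\begin{equation}\label{nakano bound}
\rk_n\Cl(K)\ge r_2+1 .
\end{equation}

Levin \cite{levin} improved on (\ref{nakano bound}) for $d\ge n^2$. For $n$ prime to $6$, J.~and P.~Gillibert \cite{GG} obtained the rank $d-1$ whenever $d$ is the order of a finite subgroup of ${\rm PGL}_2(\QQ)$. Better bounds are also known for certain small values of $n$ and $d$, and these are surveyed in \cite{GLsurvey}.

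In this article we shall relate the problem to the factorization of two fibres of a polynomial (see Theorem \ref{criterion}), and hence to the Prouhet--Tarry--Escott problem.

In this way we shall prove in Theorem \ref{pte thm} that, if $3\le d\le 10$ or $d=12$, then the rank $\lfloor 3d/2\rfloor-1$ is attained for every $n$. Apart from the case $d=3$, this rank exceeds the degree. We shall also show in Theorem \ref{all degrees} that (\ref{nakano bound}) can be improved for every signature of degree at least three.

These results apply to a question that arises from the work of Golod and Shafarevich \cite{GS}: given $d$ and a prime $p$, does some field of degree $d$ have an infinite $p$-class field tower? Genus theory answers this if $p$ divides $d$. For a general odd prime $p$, the bound (\ref{nakano bound}) meets the Golod--Shafarevich criterion only if $d=12$ or $d\ge 14$. In Theorem \ref{tower thm} we shall answer the question affirmatively for every $d\ge 4$.

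We stress that our results fall short of the folklore conjecture itself, and that we do not treat the question on towers in degrees two and three.

\subsection{Notation}
We fix an algebraic closure $\QQ^c$ of $\QQ$ and regard all number fields as subfields of it. For a number field $K$ we write $\cO_K$ for its ring of integers, $\Cl(K)$ for its class group and $\mu_K$ for its group of roots of unity. For a finite place $w$ of $K$ we write $\ord_w$ for the normalised valuation.

By a `signature of degree $d$' we mean a pair of non-negative integers $(r_1,r_2)$ with $r_1+2r_2=d$. We call it `extremal' if $r_2=0$ or $r_2=\lfloor d/2\rfloor$.

For a finite abelian group $A$ and an integer $n>1$ we write $\rk_nA$ for the largest integer $r$ such that $A$ has a subgroup isomorphic to $(\ZZ/n)^r$.

\section{Statement of the main results}

\subsection{Ranks of class groups}
We first recall the relevant notion from additive number theory.

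\begin{definition}
An `ideal solution of size $d$' of the Prouhet--Tarry--Escott problem is a pair $(A,B)$ of disjoint sets, each consisting of $d$ distinct integers, such that
\[ \sum_{a\in A}a^k=\sum_{b\in B}b^k \quad\text{for all } k \text{ with } 1\le k<d. \]
\end{definition}

\begin{example}\label{pte example}
The following ideal solutions are well known (see \cite{BI,BLP}). Here $\pm X$ denotes $X\cup(-X)$.
\[
\begin{array}{c|l|l}
d & A & B\\ \hline
3 & \{0,4,5\} & \{1,2,6\}\\
4 & \{0,4,7,11\} & \{1,2,9,10\}\\
5 & \{0,4,8,16,17\} & \{1,2,10,14,18\}\\
6 & \pm\{4,9,13\} & \pm\{1,11,12\}\\
7 & \{-51,-33,-24,7,13,38,50\} & -A\\
8 & \pm\{2,16,21,25\} & \pm\{5,14,23,24\}\\
9 & \{-98,-82,-58,-34,13,16,69,75,99\} & -A\\
10 & \pm\{99,100,188,301,313\} & \pm\{71,131,180,307,308\}\\
12 & \pm\{22,61,86,127,140,151\} & \pm\{35,47,94,121,146,148\}
\end{array}
\]
\end{example}

\begin{theorem}\label{pte thm}
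Let $d\ge3$ be an integer for which an ideal solution of size $d$ exists (for example, $d\le 10$ or $d=12$). Then, for every $n>1$ and each extremal signature $(r_1,r_2)$ of degree $d$, there are infinitely many number fields $K$ of this signature with
\[ \rk_n\Cl(K)\ge r_2+d-1. \]
\end{theorem}

\begin{remark}
The following table compares the case $r_2=\lfloor d/2\rfloor$ of this result with the bounds recalled in the introduction.
\[
\begin{array}{l|ccccccccc}
d & 3&4&5&6&7&8&9&10&12\\ \hline
\text{Nakano (all $n$)} & 2&3&3&4&4&5&5&6&7\\
\text{Gillibert--Gillibert ($n$ prime to $6$)} & 2&3&&5&&7&&&11\\
\text{Theorem \ref{pte thm} (all $n$)} & 3&5&6&8&9&11&12&14&17
\end{array}
\]
\end{remark}

In general degrees we obtain the following result.

\begin{theorem}\label{all degrees}
Fix $n>1$ and a signature $(r_1,r_2)$ of degree $d\ge3$.
\begin{itemize}
\item[(i)] Infinitely many number fields $K$ of this signature satisfy $\rk_n\Cl(K)\ge r_2+2$.
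\item[(ii)] If $d\ge4$ and the signature is extremal, then infinitely many such fields satisfy $\rk_n\Cl(K)\ge r_2+3$.
\end{itemize}
\end{theorem}

Theorems \ref{pte thm} and \ref{all degrees} will be proved in \S\ref{poly section}.

\subsection{Class field towers}
The following consequence will be proved in \S\ref{tower section}.

\begin{theorem}\label{tower thm}
Let $d\ge4$ and let $\Sigma$ be a finite set of primes, with $2\notin\Sigma$ if $d=4$. Then there are infinitely many number fields of degree $d$ whose $p$-class field tower is infinite for every $p$ in $\Sigma$.
\end{theorem}

The case $d=4$ and $\Sigma=\{2\}$ is classical, since then $p$ divides $d$ (see \cite{roquette}). Thus, for every prime $p$, infinite $p$-class field towers exist in every degree at least four.

\section{Fibres of polynomials and ideal classes}

In this section we establish the criterion from which all of the above results follow.

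\subsection{Statement of the criterion}

\begin{definition}
A `split pair of degree $d$' is a pair $(g,c)$ in which $g\in\QQ[z]$ is monic of degree $d$ with $d$ distinct rational roots and $c$ belongs to $\QQ^\times$. We write $m(g,c)$ for the number of distinct monic irreducible factors of $g-c$ in $\QQ[z]$.

A signature $(r_1,r_2)$ of degree $d$ is `admissible' for $(g,c)$ if there is a real number $\tau_0$, outside the closed interval with endpoints $0$ and $c$, such that $g-\tau_0$ is separable and has exactly $r_1$ real roots.
\end{definition}

\begin{theorem}\label{criterion}
Let $(g,c)$ be a split pair of degree $d\ge2$ and $(r_1,r_2)$ an admissible signature. Then for every $n>1$ there are infinitely many number fields $K$ of this signature with $\mu_K=\{\pm1\}$ and
\[ \rk_n\Cl(K)\ge r_2+m(g,c)-1. \]
\end{theorem}

\begin{remark}
The values $m(g,c)=1$ and $m(g,c)=2$ give the bounds of \cite{AI} and \cite{nakano} respectively, and our fields are of the type used in those articles. The use of Hilbert's irreducibility theorem to prove independence of ideal classes follows Levin \cite{levin}. The control of bad primes by specialising near a totally ramified point follows Gillibert and Levin \cite{GL} and Bilu and Gillibert \cite{BG}. Our improvements come from choosing $g$ so that a second fibre also has many components.
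\end{remark}

We shall use the following elementary facts.

\begin{lemma}\label{real lemma}
Let $(g,c)$ be a split pair of degree $d\ge 2$.
\begin{itemize}
\item[(i)] Every root of $g-c$ has multiplicity at most two.
\item[(ii)] Both extremal signatures of degree $d$ are admissible.
\item[(iii)] If $c>0$ and the $d-1$ critical values of $g$ are distinct, then every signature of degree $d$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
By Rolle's theorem, $g'$ has $d-1$ distinct real roots. It is therefore separable, and this implies claim (i).

If $\tau_0$ is small and has sign opposite to $c$, then $g-\tau_0$ has $d$ distinct real roots. If $\tau_0$ is sufficiently large and negative, then $g-\tau_0$ is separable and, since $g$ is monic, has at most one real root. This proves claim (ii).

In the setting of claim (iii), let $\tau_0$ decrease from $0$ to $-\infty$. The number of real roots of $g-\tau_0$ is constant between critical values and changes by exactly two when a critical value is crossed. It starts at $d$ and ends at $0$ or $1$, and so takes every intermediate value of the same parity.
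\end{proof}

\subsection{The proof of Theorem \ref{criterion}}

\subsubsection{}\label{set up}
For a positive integer $D$, replacing $(g,c)$ by $(D^dg(z/D),D^dc)$ changes neither $m(g,c)$ nor the admissible signatures. We can therefore assume that $c$ and the roots $a_1,\dots,a_d$ of $g$ are integers.

We write $\mathcal{P}$ for the set of monic irreducible factors of $g\cdot(g-c)$. By Gauss's lemma these belong to $\ZZ[z]$. We set
\[ R:=|\mathcal{P}|-2=d+m(g,c)-2 \]
and label the elements of $\mathcal{P}\setminus\{z-a_1,z-a_2\}$ as $F_1,\dots,F_R$, with $\delta_i:=\deg F_i$. We write $S$ for the finite set of primes that divide either $c$ or the resultant of two distinct elements of $\mathcal{P}$.

We also set $N:=2n$ and define a rational function
\[ \tau(s):=\frac{c\,s^N}{s^N-1}. \]
It satisfies
\begin{equation}\label{ratio}
\frac{\tau(s)}{\tau(s)-c}=s^N .
\end{equation}

For $x$ in $\QQ\setminus\{0,\pm1\}$ we choose a root $\theta=\theta_x$ of $g-\tau(x)$ and set $K_x:=\QQ(\theta)$. Since $\tau(x)\notin\{0,c\}$, no element of $\mathcal{P}$ vanishes at $\theta$. We can therefore define elements of $K_x^\times$ by
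\[ \alpha_i:=\frac{F_i(\theta)}{(\theta-a_2)^{\delta_i}}\qquad(1\le i\le R). \]

\begin{lemma}\label{power lemma}
If $\ord_\ell(\tau(x))<0$ for all $\ell$ in $S$, then each $\alpha_i$ generates the $n$-th power of a fractional ideal of $K_x$.
\end{lemma}

\begin{proof}
Fix a finite place $w$ of $K_x$ and write $\tau$ for $\tau(x)$. We must show that $n$ divides $\ord_w(\alpha_i)$.

Suppose first that $\ord_w(\tau)<0$. Since $g(\theta)=\tau$ and $g$ belongs to $\ZZ[z]$, one has $\ord_w(\theta)<0$. Each $F$ in $\mathcal{P}$ is monic with integer coefficients, and so $\ord_w(F(\theta))=\deg(F)\cdot\ord_w(\theta)$. Hence $\ord_w(\alpha_i)=0$.

Suppose now that $\ord_w(\tau)\ge0$. Then $w$ does not lie above $S$ and $\theta$ is integral at $w$. Since $c$ is a unit at $w$, at least one of $\tau$ and $\tau-c$ is a unit at $w$. It then follows from (\ref{ratio}) that $N$ divides both $\ord_w(\tau)$ and $\ord_w(\tau-c)$.

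The resultants of distinct elements of $\mathcal{P}$ are units at $w$, and so at most one $F$ in $\mathcal{P}$ has $\ord_w(F(\theta))\neq0$. If such an $F$ exists, and $\epsilon$ is its multiplicity in $g\cdot(g-c)$, then
\[ \epsilon\cdot\ord_w(F(\theta))=\ord_w(\tau(\tau-c))\in 2n\ZZ. \]
By Lemma \ref{real lemma}(i) one has $\epsilon\in\{1,2\}$. Thus $n$ divides $\ord_w(F(\theta))$ for every $F$ in $\mathcal{P}$, and hence also divides $\ord_w(\alpha_i)$.
\end{proof}

\subsubsection{}
We next show that $x$ can be chosen so that the elements $\alpha_i$ are independent. For each prime divisor $p$ of $n$ and each non-zero vector $e=(e_i)_i$ in $\{0,\dots,p-1\}^R$ we set
\[ \beta_{p,e}:=(z-a_2)^{(p-1)\sum_ie_i\delta_i}\cdot\prod_iF_i^{e_i}\in\ZZ[z]. \]
Then one has
\begin{equation}\label{beta}
\beta_{p,e}(\theta)\in\Bigl(\prod_i\alpha_i^{e_i}\Bigr)\cdot (K_x^\times)^p .
\end{equation}

\begin{lemma}\label{generic lemma}
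For each such pair $(p,e)$ the algebra
\[ \QQ^c(s)[z,y]\big/\bigl(g(z)-\tau(s),\,y^p-\beta_{p,e}(z)\bigr) \]
is a field.
\end{lemma}

\begin{proof}
The element $t:=g/(g-c)$ of $\QQ^c(z)$ has degree $d$ and has a simple zero at $a_1$. Thus, by adjoining an element $s$ with $s^N=t$, one obtains a cyclic extension $E$ of $\QQ^c(z)$ of degree $N$.

Since $[E:\QQ^c(t)]=Nd$ and $[\QQ^c(s):\QQ^c(t)]=N$, the field $E$ has degree $d$ over $\QQ^c(s)$. In addition, one has $g(z)=\tau(s)$ in $E$. It follows that $E=\QQ^c(s)[z]/(g(z)-\tau(s))$.

It is therefore enough to show that $\beta_{p,e}$ is not a $p$-th power in $E$. If it were, then Kummer theory would give $\beta_{p,e}=t^kh^p$ with $k$ in $\ZZ$ and $h$ in $\QQ^c(z)^\times$. Since $\beta_{p,e}(a_1)\ne0$, comparing orders at $a_1$ shows that $p$ divides $k$. Comparing orders at a root of $F_i$ then shows that $p$ divides $e_i$ for every $i$, and this contradicts the choice of $e$.
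\end{proof}

We use Hilbert's irreducibility theorem in the following form (see \cite[Chap.~9]{lang}). If $L$ is a number field and $\Phi_1,\dots,\Phi_h$ are irreducible in $L(T)[Y]$, then there are infinitely many rational integers $k$ for which every $\Phi_j(k,Y)$ is defined, has the same degree as $\Phi_j$ and is irreducible over $L$.

\begin{lemma}\label{special lemma}
Let $L$ be a number field that contains every root of unity of degree at most $d$ over $\QQ$. Then there exists $x$ in $\QQ\setminus\{0,\pm1\}$ with all of the following properties.
\begin{itemize}
\item[(i)] $\ord_\ell(\tau(x))<0$ for every $\ell$ in $S$.
\item[(ii)] $[LK_x:L]=d$, the signature of $K_x$ is $(r_1,r_2)$ and $\mu_{K_x}=\{\pm1\}$.
\item[(iii)] For each prime divisor $p$ of $n$, the images of $\alpha_1,\dots,\alpha_R$ in $K_x^\times/\pm(K_x^\times)^p$ are linearly independent over $\ZZ/p$.
\end{itemize}
\end{lemma}

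\begin{proof}
For $\ell$ in $S$ we write $U_\ell$ for the set of $x$ in $\QQ_\ell$ with $x^N\ne1$ and $\ord_\ell(\tau(x))<0$. This set is open, and it is non-empty since $\tau$ has a pole at $1$.

We write $U_\infty$ for the set of positive real numbers $x\neq1$ for which $g-\tau(x)$ is separable with exactly $r_1$ real roots. This set is also open. The image under $\tau$ of $(0,\infty)\setminus\{1\}$ is the complement of the closed interval with endpoints $0$ and $c$, and so admissibility implies that $U_\infty$ is non-empty.

By weak approximation, some rational number $x_0$ belongs to all of these sets. Let $M$ be a sufficiently large power of $\prod_{\ell\in S}\ell$ and set
\[ x(k):=x_0+\frac{M}{1+Mk}. \]
Then, for every integer $k$ with $|k|$ sufficiently large, $x(k)$ belongs to $U_\infty$ and to $U_\ell$ for each $\ell$ in $S$.

We now set $\Lambda:=L[s,(s^N-1)^{-1}]$ and, for each pair $(p,e)$, consider the algebra
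\[ \mathcal{A}_{p,e}:=\Lambda[z,y]\big/\bigl(g(z)-\tau(s),\,y^p-\beta_{p,e}(z)\bigr). \]
It is free of rank $pd$ over $\Lambda$, and Lemma \ref{generic lemma} implies that $L(s)\otimes_\Lambda\mathcal{A}_{p,e}$ is a field. We choose a primitive element $\eta$ of this field over $L(s)$ that lies in $\mathcal{A}_{p,e}$, and write $\Phi_{p,e}(s,Y)\in\Lambda[Y]$ for its characteristic polynomial. This polynomial is irreducible over $L(s)$.

The determinant of $1,\eta,\dots,\eta^{pd-1}$ with respect to a $\Lambda$-basis of $\mathcal{A}_{p,e}$ is non-zero. Thus, for all but finitely many rational numbers $x$, there is an isomorphism
\begin{equation}\label{fibre}
L[z,y]\big/\bigl(g(z)-\tau(x),\,y^p-\beta_{p,e}(z)\bigr)\cong L[Y]/(\Phi_{p,e}(x,Y)).
\end{equation}

Since $x(T)$ is a M\"obius transformation, each of the finitely many polynomials $\Phi_{p,e}(x(T),Y)$ is irreducible over $L(T)$. Hilbert's theorem therefore gives an element $x=x(k)$ that belongs to $U_\infty$ and to each $U_\ell$, and for which every algebra (\ref{fibre}) is a field. This $x$ has property (i).

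There is at least one pair $(p,e)$, because $R\ge1$. Hence $g-\tau(x)$ is irreducible over $L$. This shows that $[LK_x:L]=d$ and that $K_x$ has signature $(r_1,r_2)$. It also shows that $K_x\cap L=\QQ$. Since $\mu_{K_x}$ is contained in $L$, it follows that $\mu_{K_x}=\{\pm1\}$. This proves property (ii).

Finally, no element $\beta_{p,e}(\theta)$ is a $p$-th power in $LK_x$. On the other hand, $-1$ is a $p$-th power in $L$, since $L$ contains $\sqrt{-1}$. Property (iii) therefore follows from (\ref{beta}).
\end{proof}

\subsubsection{}
To complete the proof we fix $L$ and $x$ as in Lemma \ref{special lemma} and set $K:=K_x$ and $r:=r_1+r_2-1$. By Lemma \ref{power lemma} there are fractional ideals $\mathfrak{a}_i$ with $\mathfrak{a}_i^n=\alpha_i\cO_K$. We consider the homomorphisms
\begin{align*}
\kappa&:(\ZZ/n)^R\to K^\times/\pm(K^\times)^n, & e&\mapsto\prod_i\alpha_i^{e_i},\\
\lambda&:(\ZZ/n)^R\to\Cl(K), & e&\mapsto\prod_i[\mathfrak{a}_i]^{e_i}.
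\end{align*}

We claim that $\kappa$ is injective. If not, its kernel contains an element of prime order $p$. Such an element has the form $(n/p)e$, where $e$ is a non-zero vector in $\{0,\dots,p-1\}^R$. Then for some $\gamma$ in $K^\times$ one has
\[ \Bigl(\gamma^{-p}\prod_i\alpha_i^{e_i}\Bigr)^{n/p}=\pm1. \]
Since $\mu_K=\{\pm1\}$, this implies $\prod_i\alpha_i^{e_i}=\pm\gamma^p$, contradicting Lemma \ref{special lemma}(iii).

Next, if $e$ belongs to $\ker(\lambda)$, then $\prod_i\mathfrak{a}_i^{e_i}=\gamma\cO_K$ for some $\gamma$, and so $\gamma^{-n}\prod_i\alpha_i^{e_i}$ is a unit. Thus $\kappa$ embeds $\ker(\lambda)$ in a quotient of $\cO_K^\times/\{\pm1\}\cong\ZZ^r$. In particular, $\ker(\lambda)$ can be generated by $r$ elements.

Lifts of these elements to $\ZZ^R$ lie in a direct summand of rank at most $r$. Hence the image of $\lambda$ surjects onto $(\ZZ/n)^{R-r}$. Every quotient of a finite abelian group is isomorphic to a subgroup, and so
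\[ \rk_n\Cl(K)\ge R-r=(d+m(g,c)-2)-(r_1+r_2-1)=r_2+m(g,c)-1. \]

Lastly, Lemma \ref{special lemma}(ii) shows that $K$ is not contained in $L$. By enlarging $L$ to contain the Galois closures of the fields already constructed, we obtain infinitely many pairwise non-isomorphic fields with the required properties.

This completes the proof of Theorem \ref{criterion}.

\section{The construction of split pairs}\label{poly section}

In this section we deduce Theorems \ref{pte thm} and \ref{all degrees} from Theorem \ref{criterion}.

\subsection{The proof of Theorem \ref{pte thm}}\label{pte proof}
Let $(A,B)$ be an ideal solution of size $d$ and set $g:=\prod_{a\in A}(z-a)$. By Newton's identities, the first $d-1$ elementary symmetric functions of $A$ and $B$ agree. Hence
\[ \prod_{b\in B}(z-b)=g-c \]
for an integer $c$, which is non-zero since $A\ne B$.

Thus $(g,c)$ is a split pair with $m(g,c)=d$. The result now follows from Theorem \ref{criterion} and Lemma \ref{real lemma}(ii).

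\subsection{The proof of Theorem \ref{all degrees}}
By Theorem \ref{criterion} and Lemma \ref{real lemma}(ii), it is enough to prove the next two results.

\begin{lemma}
For each $d\ge3$ there is a split pair $(g,c)$ of degree $d$ with $m(g,c)\ge3$ for which every signature of degree $d$ is admissible.
\end{lemma}

\begin{proof}
The monic polynomials of degree $d$ with $d-1$ distinct critical values form a Zariski open set. This set is non-empty since it contains $z^d-dz$. It therefore meets the non-empty real open set of monic polynomials with $d$ distinct real roots. We fix a polynomial $g=\prod_{i=1}^d(z-a_i)$ in the intersection.

For a sufficiently small real number $c>0$, we choose distinct real roots $b$ and $b'$ of $g-c$. We set $H:=\prod_{i<d}(z-a_i)$. Then
\[ H(b)=\frac{c}{b-a_d}\ne\frac{c}{b'-a_d}=H(b'), \]
and so the equality $g(b)=g(b')$ is equivalent to
\begin{equation}\label{last root}
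a_d=\frac{bH(b)-b'H(b')}{H(b)-H(b')}.
\end{equation}

We now replace $a_1,\dots,a_{d-1},b$ and $b'$ by nearby rational numbers, redefine $a_d$ by (\ref{last root}) and redefine $c$ to be $g(b)$. By continuity, the roots of $g$ remain distinct, as do its critical values, and one still has $b\ne b'$ and $c>0$.

Thus $(g,c)$ is a split pair, and Lemma \ref{real lemma}(iii) shows that every signature is admissible. By continuity again, $g-c$ remains separable. It has the rational roots $b$ and $b'$ and has degree at least three, and so $m(g,c)\ge3$.
\end{proof}

\begin{lemma}
For each $d\ge4$ there is a split pair $(g,c)$ of degree $d$ with $m(g,c)\ge4$.
\end{lemma}

\begin{proof}
Write $d=d_0+3k$ with $d_0\in\{4,5,6\}$ and $k\ge0$. Example \ref{pte example} and \S\ref{pte proof} give a split pair $(g_0,c_0)$ of degree $d_0$ such that $g_0-c_0$ has $d_0$ distinct rational roots. This settles the case $k=0$, and so we assume $d\ge7$.

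We choose three distinct roots $b_1,b_2,b_3$ of $g_0-c_0$ and set $P:=\prod_{i=1}^3(z-b_i)$. The equations
\[ \sum_{i=1}^3x_i=\sum_{i=1}^3b_i,\qquad \sum_{i=1}^3x_i^2=\sum_{i=1}^3b_i^2 \]
define a circle of positive radius over $\QQ$. It has a rational point, and hence has infinitely many.

For each such point one has $\prod_i(z-x_i)=P-u$ for some $u$ in $\QQ$, and each value of $u$ arises from at most six points. Thus $P-u$ splits over $\QQ$ for infinitely many $u$.

We choose distinct such values $u_1,\dots,u_k$, avoiding $0$, the critical values of $P$ and the values of $P$ at the roots of $g_0$. Then the polynomial
\[ g:=g_0\cdot\prod_{j=1}^k(P-u_j) \]
has $d$ distinct rational roots. At each of $b_1,b_2$ and $b_3$ it takes the non-zero value $c:=c_0\prod_j(-u_j)$.

By Lemma \ref{real lemma}(i), these three roots account for at most six of the $d\ge7$ roots of $g-c$, counted with multiplicity. Hence $g-c$ has a fourth irreducible factor.
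\end{proof}

\section{Class field towers}\label{tower section}

In this final section we prove Theorem \ref{tower thm}.

We use the theorem of Golod and Shafarevich in the form given in \cite[Th.~3]{roquette}. This states that the $p$-class field tower of a number field $K$ is infinite whenever
\begin{equation}\label{gs}
\rk_p\Cl(K)\ge2+2\sqrt{u_p(K)+1},
\end{equation}
where $u_p(K)$ is the dimension of $\cO_K^\times/(\cO_K^\times)^p$ over $\ZZ/p$.

We may assume that $\Sigma$ is non-empty. We set $n:=\prod_{p\in\Sigma}p$ and take the signature of degree $d$ with $r_2=\lfloor d/2\rfloor$. We also set $\rho:=r_1+r_2=\lceil d/2\rceil$. For every field $K$ of this signature and every $p$ in $\Sigma$ one then has $u_p(K)\le\rho$ and $\rk_p\Cl(K)\ge\rk_n\Cl(K)$.

Suppose first that $d\ge9$. Theorem \ref{all degrees}(ii) gives infinitely many fields $K$ with
\[ \rk_n\Cl(K)\ge\lfloor d/2\rfloor+3\ge\rho+2. \]
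Since $\rho\ge5$ one has $\rho^2\ge4(\rho+1)$, and so these fields satisfy (\ref{gs}).

Next suppose that $d$ is $5$, $6$, $7$ or $8$. Theorem \ref{pte thm} gives infinitely many fields of $n$-rank at least $6$, $8$, $9$ or $11$ respectively. The right hand side of (\ref{gs}) is at most $6$ if $d\le 6$ and at most $2+2\sqrt5<7$ otherwise, and so (\ref{gs}) again holds.

Finally, suppose that $d=4$. Theorem \ref{criterion}, applied to the split pair of \S\ref{pte proof}, gives infinitely many totally imaginary quartic fields $K$ with $\rk_n\Cl(K)\ge5$ and $\mu_K=\{\pm1\}$. Each $p$ in $\Sigma$ is odd in this case, so that $u_p(K)=1$. The inequality (\ref{gs}) then follows from $5>2+2\sqrt2$.

This completes the proof of Theorem \ref{tower thm}.

\end{document}
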